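# Anomalous charge pumping at frequencies far above the band gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms in a sliding superlattice can outrun the moving lattice or travel against it. We prove that this quantized transport survives at driving frequencies far above the band gap. We take a static lattice of arbitrary depth, let the depth of the sliding lattice tend to zero, and ramp the frequency up from rest. For a window of ramp rates, the displacement per cycle equals the Chern number up to a critical frequency that stays finite as the gap vanishes. We find this frequency exactly and show that it is sharp. At higher frequencies the current is piecewise linear with integer slopes. A ramp that is too slow can reverse the pump.

*Introduction –* A band insulator that is slowly deformed around a closed cycle transports an integer number of particles, given by a Chern number [1,2]. Such pumps have been built with cold atoms [3,4]. Wei and Mueller [5] studied a lattice of wave-number $p$ sliding over a static lattice of wave-number $q$. Treating both lattices perturbatively, they found that the Chern number of the lowest band is the smallest solution $s_m$ of $sp+rq=1$, which can be large or negative. Their pump must be driven far below the band gap $\Delta E_g$. This gap scales as the $|s_m|$th power of the sliding lattice depth, so the most anomalous pumps are also the slowest.

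Later extensions to quasiperiodic lattices retain a slow drive [6,7], and finite frequencies generally produce corrections to the quantization [8,9]. Fast quantized pumps have been obtained by adding loss [10], specially designed cycles or counterdiabatic terms [11–13], or interactions [14].

The closest earlier ideas come from Floquet theory. A band whose quasienergy winds carries a quantized current [15], and traveling-wave potentials produce such bands [16–18]. For a single sliding lattice this follows from Galilean invariance, and atoms can be carried along by accelerating the lattice gently [19]. A superlattice, however, has no comoving frame, and its Floquet bands are cut by resonances of all orders. To our knowledge it has not been determined whether the anomalous current survives these resonances, or up to what speed.

Here we answer both questions for a weak sliding lattice and a static lattice of any depth, with no terms added to the Hamiltonian. We use the known idea that a ramp follows strong avoided crossings and jumps weak ones [7,20]. Frequency ramps have also been used to load Floquet bands [21]. We show that the condition $\omega\ll\Delta E_g$ can be replaced by a sharp Landau-type criterion that does not involve the gap.

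*Model –* In the dimensionless units of Ref. [5], the single-particle Hamiltonian is

$$H(t)=-\tfrac12\partial_x^2+2v_1\cos[px-\varphi(t)]+2v_2\cos qx, \tag{1}$$

where $p,q$ are coprime, $q\ge3$, and $v_1,v_2>0$. The unit cell has length $2\pi$. The integer $s_m$ is fixed by $s_mp\equiv1\pmod q$ and $|s_m|<q/2$. We write $s_m=\sigma n$, with $n>0$ and $\sigma=\pm1$.

At $t=0$, noninteracting fermions fill the lowest band of $H(0)$, with $\varphi(0)$ arbitrary. The frequency is ramped to a fixed value $\omega$ and held there:

$$\Omega(t)\equiv\dot\varphi=\min(t/T,\omega),\qquad T=v_1^{-\gamma}. \tag{2}$$

We assume that $\gamma>0$ is not an even integer, and set $N=\lfloor\gamma/2\rfloor$.

Replacing $x$ by $\sigma x$ and shifting the origins of $x$ and $\varphi$ gives

$$H=h+v_1\left(Ae^{-i\varphi}+A^\dagger e^{i\varphi}\right),\qquad h=-\tfrac12\partial_x^2-2v_2\cos qx. \tag{3}$$

Here $A=e^{i\bar px}$ and $\bar p=\sigma p$, so $n\bar p\equiv1\pmod q$. We use this frame in all derivations. The superlattice quasimomentum $k\in(-\frac12,\frac12)$ is conserved, and each $k$ holds one atom. The center-of-mass velocity is $\int dk\,\langle-i\partial_x\rangle_k$.

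We label the eigenstates of $h$ by the extended-zone momentum $P\in k+\mathbb Z$. Their energy $E(P)$ is even, increases strictly with $|P|$, and lies within $2v_2$ of $P^2/2$. Their velocity is $E'(P)$. The lowest band $\epsilon(\kappa)$ of the static lattice has period $q$ and equals $E(\kappa)$ for $|\kappa|<q/2$. It is analytic and lies strictly below the higher bands.

*Critical frequency –* An atom at $\kappa$ can absorb $j$ quanta from the sliding lattice and remain in the lowest band when $\Omega$ equals

$$w_j(\kappa)=\frac{\epsilon(\kappa+j\bar p)-\epsilon(\kappa)}{j}. \tag{4}$$

In particular, $nw_n(\kappa)=\epsilon(\kappa+1)-\epsilon(\kappa)$. Let $\kappa_c$ be the smallest solution above $\frac12$ of

$$\min_{1\le j\le n}w_j(\kappa_c)=w_n(\kappa_c-1)\equiv\omega_c. \tag{5}$$

At $\kappa=\frac12$ the left side is positive and the right side vanishes. At $\kappa=(q-1)/2$ the left side is at most zero and the right side is positive. Thus $\frac12<\kappa_c<(q-1)/2$ and $\omega_c>0$. Neither quantity depends on $v_1$.

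Our main result is as follows. Fix $v_2$, $\omega$ and any $\gamma'>\gamma$. As $v_1\to0$, the center-of-mass velocity in the original frame converges to a limit $\sigma u(\omega)$, uniformly for $\omega T\le t\le v_1^{-\gamma'}$. This limit has four properties.

**(i)** If $N=n$, then

$$\sigma u(\omega)=s_m\,\omega\qquad\text{for all }0<\omega\le\omega_c. \tag{6}$$

The atoms therefore move $s_m$ cells per cycle, even though $\omega/\Delta E_g\to\infty$.

**(ii)** If $N=n$, the slope of $u$ just above $\omega_c$ is at most $n-1$. The threshold is therefore sharp.

**(iii)** For every $N$, the function $u$ is continuous and piecewise linear, with integer slopes.

**(iv)** The slope at $\omega=0^+$ is $0$ for $N<n$, is $n$ for $n\le N<q-n$, and is $2n-q<0$ for $q-n\le N<q+n$.

*Resonances –* Two different levels are resonant when

$$E(P')-E(P)=j\Omega \tag{7}$$

for an integer $j$. The resonance has a coupling $z=\sum_lz_lv_1^l$, which we construct in the supplemental material. We call it *active* if $z_l\ne0$ for some $l\le N$.

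We prove there that, for almost every $k$, the dynamics reduce to a simple rule as $v_1\to0$. The atom starts in $|P=k\rangle$. It meets active resonances one at a time, moves from $P$ to $P'$ at each of them, and ignores all other resonances. The limiting velocity is $u=\int dk\,E'(P)$, evaluated in the final levels.

We also prove two criteria.

- An active resonance must have $|j|\le N$ and $P'\equiv P+j\bar p\pmod q$.
- These conditions are sufficient if $j>0$, both levels are in the lowest band, and

$$w_l(P)>\Omega\qquad\text{for }0<l<j. \tag{8}$$

*Anomalous charge pumping –* We take $N=n$ and derive (i). On $[-\frac12,(q-1)/2]$, the function $w_n$ rises strictly from zero to a single maximum and then falls strictly (see the supplemental material). Since $w_n(\kappa_c)\ge w_n(\kappa_c-1)$, the point $\kappa_c-1$ lies before the maximum. Each $\Omega\in[0,\omega_c]$ therefore defines a unique $\kappa_\Omega\in[\frac12,\kappa_c]$ by

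$$\epsilon(\kappa_\Omega)-\epsilon(\kappa_\Omega-1)=n\Omega. \tag{9}$$

We will show that the atoms fill the displaced Fermi sea $F_\Omega=[\kappa_\Omega-1,\kappa_\Omega]$.

The key inequality is that, for $\kappa\in F_\Omega$ and $1\le|j|\le n$,

$$\epsilon(\kappa+j\bar p)-j\Omega\ge\epsilon(\kappa). \tag{10}$$

Equality can occur only in three cases:

- at the trailing edge $\kappa_\Omega-1$, with $j=n$;
- at the leading edge $\kappa_\Omega$, with $j=-n$;
- at $(\kappa,\Omega)=(\kappa_c,\omega_c)$, with $j>0$.

For $j=n$ this follows from the shape of $w_n$. It equals $\Omega$ at the trailing edge. At the leading edge it is at least $\Omega$, strictly so for $\Omega<\omega_c$.

For $0<j<n$ we have $j\bar p\not\equiv0,\pm1\pmod q$, so $w_j>0$ on $[-\frac12,\frac12]$. The definition of $\kappa_c$ also gives $w_j>0$ on $[\frac12,\kappa_c]$. Suppose that $\kappa$ minimizes $w_j$ on $F_\Omega$ and that $w_j(\kappa)\le\Omega$. Choose $m\equiv j\bar p\pmod q$ with $|\kappa+m|\le q/2$, so that $|m|\ge2$.

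If $m\ge2$, monotonicity of the band gives $jw_j(\kappa)>nw_n(\kappa)\ge n\Omega$, a contradiction. Hence $m\le-2$, and $w_j>0$ forces $\kappa+m<-|\kappa|$. If $\kappa<0$, then $-\kappa$ lies in $F_\Omega$ and has a smaller $w_j$, again a contradiction.

Thus $\kappa\ge0$. Increasing $\kappa$ now lowers $\epsilon(\kappa+m)$ and raises $\epsilon(\kappa)$, so the minimizer must be the leading edge. By Eq. (5), this is possible only when $\Omega=\omega_c$, and then $w_j(\kappa_c)=\omega_c$.

These arguments also show that *every $w_j$ attaining the minimum in Eq. (5) decreases strictly just to the right of $\kappa_c$*.

Finally, let $j=-l<0$. For $-\frac12\le\kappa<\frac12$ we have $\epsilon(\kappa-l\bar p)>\epsilon(\kappa)$, which suffices. For $\kappa\ge\frac12$, the point $\kappa-1$ is the trailing edge at the frequency $\Omega'=w_n(\kappa-1)\le\Omega$. The cases already proved give

$$\epsilon(\kappa-l\bar p)=\epsilon\big(\kappa-1+(n-l)\bar p\big)\ge\epsilon(\kappa-1)+(n-l)\Omega'=\epsilon(\kappa)-l\Omega'.$$

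The inequality is strict unless $l=n$. This completes the proof of Eq. (10).

Higher bands lie above $\epsilon$, so Eq. (10) also excludes active interband resonances. Below $\omega_c$ an atom therefore keeps its momentum until the trailing edge reaches it. That resonance is active by Eq. (8), and it carries the atom to the leading edge. The occupied set is thus $F_\Omega$, and

$$u(\omega)=\int_{\kappa_\omega-1}^{\kappa_\omega}\epsilon'(\kappa)\,d\kappa=n\omega.$$

The same holds at $\omega_c$, where only the edges are resonant. This proves (i).

*Breakdown and reversal –* For general $N$ and $\omega$, let $J$ be the net number of quanta that an atom has absorbed. By Eq. (7), its quasienergy $\varepsilon(k,\Omega)=E(P)-J\Omega$ is continuous at each jump.

On any bounded frequency range, the Brillouin zone splits into finitely many intervals $(k_i,k_{i+1})$ with a fixed finite sequence of jumps on each. The jump frequencies are analytic in $k$ up to the endpoints (see the supplemental material). On each interval $\varepsilon$ is continuous in $k$, with $\partial_k\varepsilon=E'(P)$. Hence

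$$u(\omega)=\sum_i\left[\varepsilon(k_{i+1}^-,\omega)-\varepsilon(k_i^+,\omega)\right]. \tag{11}$$

Each one-sided limit is continuous and piecewise linear in $\omega$, with slopes $-J$. This proves (iii).

For (ii), take $N=n$. We label the atoms by their momentum $\kappa\in F_{\omega_c}$ and reset $J=0$ at $\Omega=\omega_c$. Inequality (10) is strict inside the sea, so the interior terms in Eq. (11) cancel for $\omega$ slightly above $\omega_c$. This leaves

$$u(\omega)=\varepsilon(\kappa_c^-,\omega)-\varepsilon\big((\kappa_c-1)^+,\omega\big). \tag{12}$$

An atom just inside the trailing edge absorbs $n$ quanta and lands just beyond $\kappa_c$. There, the $w_j$ that attain the minimum in Eq. (5) are smaller than $\omega_c$, so those resonances have already passed. No other active resonance is nearby. The second quasienergy in Eq. (12) therefore has slope $-n$.

An atom just inside the leading edge first jumps at $\Omega=\min_{j\le n}w_j(\kappa)$, which tends to $\omega_c$ as $\kappa\to\kappa_c$. This resonance is active by Eq. (8). Afterwards $J\ge1$, and $\varepsilon$ falls below $\epsilon(\kappa)$.

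This atom cannot return to $J\le0$. A first return would land at $-n<J\le0$, where Eq. (10) gives

$$\varepsilon\ge\epsilon(\kappa+J\bar p)-J\Omega\ge\epsilon(\kappa).$$

The first quasienergy in Eq. (12) therefore has slope at most $-1$. Hence $u'\le n-1$, which proves (ii).

For (iv), note that at small $\Omega$ an active resonance can only connect $P\approx\mp\frac12$ with $P\pm1$. If $N<q+n$, the only candidates are $j=n$ at the left edge and $j=q-n$ at the right edge. Both satisfy Eq. (8), so each is active exactly when $j\le N$. Integrating the change in $\epsilon'$ over the transferred atoms gives $n\omega$ from the first and $-(q-n)\omega$ from the second. This proves (iv).

*Experimental proposal –* The protocol uses the setup of Ref. [5], with a linear chirp of the detuning between the beams. Equation (6) holds for chirp rates $v_1^\gamma$ with $2n<\gamma<2n+2$. Band mapping would show a rigidly displaced Fermi sea below $\omega_c$, and atoms ejected from its leading edge above $\omega_c$.

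For a shallow static lattice the threshold has a closed form:

$$\lim_{v_2\to0}\omega_c=\frac{a(a-1)}{2q},\qquad a=\lceil q/n\rceil-1. \tag{13}$$

To derive it, note that $\epsilon$ converges uniformly to the folded parabola. Then $\Omega=w_n(\kappa-1)=(\kappa-\frac12)/n$, and

$$j[w_j(\kappa)-\Omega]=\min_{mn+lq=j}\left[\tfrac12m(m+1)-lq\Omega\right].$$

For $1\le j\le n$ we have $m\ne0,-1$, so a zero requires $l\ge1$. Then $-m\ge lq/n-1>la-1$, so $|m|\ge la$. The zero lies at

$$\Omega=\frac{|m|(|m|-1)}{2lq}\ge\frac{a(a-1)}{2q},$$

with equality for $l=1$ and $m=-a$. This first zero has $\kappa<a/2\le(q-1)/2$ and is a sign change, which proves Eq. (13).

Since $a\ge2$ and $q/n\le a+1$, the limiting speed $n\omega_c$ is at least $1/3$ for every Chern number. The two examples of Ref. [5], $(p,q)=(2,3)$ and $(2,7)$, pump $-1$ and $-3$ cells per cycle up to $\omega_c\to1/3$ and $1/7$. For $(2,3)$ with a deep static lattice, $\epsilon$ approaches a cosine band of width $B$, and Eq. (5) gives $\omega_c\simeq\sqrt3B/4$. By (iv), a slower chirp with $N=2$ or $3$ changes the low-frequency displacement of the $(2,3)$ pump from $-1$ to $+1$.

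These results are asymptotic in $v_1$ and concern a homogeneous gas. We have not estimated the error at a given $v_1$ or included a trap. The ramp is long, so the gain is for transport over many cycles. After the ramp, each cycle takes a time independent of the gap, whereas an adiabatic cycle takes much longer than $1/\Delta E_g\propto v_1^{-n}$.

## Supplemental material

Here we prove the resonance rule and the auxiliary facts used above. We write $\lambda=v_1$ and $W=Ae^{-i\varphi}+A^\dagger e^{i\varphi}$. We fix an integer $M\ge\gamma'$ and take $k\notin\mathbb Z/2$, so the levels of $h$ are simple. Constants $C$ do not depend on $\lambda$.

*Static lattice –* We use the following standard result for Hill's equation [22]. The quasimomentum $P(E)$ maps the upper half-plane conformally onto the first quadrant, with bounded vertical slits at multiples of $q/2$. It is real on the bands. For a smooth potential of zero mean, its inverse obeys $E(P)=P^2/2+o(1)$ as $\operatorname{Im}P\to\infty$ along vertical lines. Negative $\operatorname{Re}P$ follows by reflection.

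This has two consequences. First, the Nevanlinna representation gives

$$P'(E)=c+\int\frac{d\mu(y)}{(y-E)^2}$$

inside a band, where the positive measure $\mu$ is supported outside that band. Thus $1/\epsilon'=P'(E)$ is strictly convex in $E$, and it diverges at the band edges. The velocity $\epsilon'$ therefore rises strictly to one maximum on $(0,q/2)$ and then falls strictly.

Now consider $nw_n'(\kappa)=\epsilon'(\kappa+1)-\epsilon'(\kappa)$. It is positive on $[-\frac12,0]$ and negative on $[q/2-1,(q-1)/2]$. Between these intervals, it is positive when both arguments precede the maximum of $\epsilon'$, and negative when both follow it. It decreases strictly when they straddle the maximum. It thus changes sign once, so $w_n$ has the shape used in the main text.

Second, two different resonances of the same level cannot coincide on an interval of $k$. Otherwise

$$\frac{E(P+m)-E(P)}{j}=\frac{E(P+m')-E(P)}{j'}$$

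would continue analytically to $\operatorname{Im}P\to\infty$. This gives $m/j=m'/j'$ and $m^2/j=m'^2/j'$, so $(m,j)=(m',j')$. Similarly, no resonance frequency is constant in $k$. Outside a countable set of $k$, no level has two resonances at once, and no resonance occurs exactly at the final frequency $\omega$.

*Effective Hamiltonian –* Let $\Pi$ project onto finitely many levels of $h$. Suppose that on a frequency interval

$$|E'-E-j\Omega|\ge g\qquad(|j|\le M) \tag{14}$$

whenever exactly one of the levels $E,E'$ belongs to $\Pi$. We decouple the two blocks by a Schrieffer–Wolff transformation [23], $\chi=e^S\psi$, with anti-Hermitian $S=\sum_{l=1}^M\lambda^lS_l(\varphi,\Omega)$.

Set $K=h-i\Omega\partial_\varphi$. The coefficient of $\lambda^l$ in $e^S(K+\lambda W)e^{-S}$ is

$$Z_l=Y_l-[K,S_l].$$

Here $Y_1=W$, and $Y_l$ consists of nested commutators of the earlier $S_{l'}$ with $W$ or with an earlier $[K,S_{l'}]$. We choose $S_l$ to cancel the part of $Y_l$ that connects the blocks.

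For the harmonic $e^{-ij\varphi}$ this requires solving $(h-j\Omega)X-Xh=Y$. Following Ref. [24], take $f\in L^1(\mathbb R)$ whose Fourier transform is $1/y$ for $|y|\ge1$. Then

$$X=\int d\tau\,f(g\tau)\,e^{-i\tau(h-j\Omega)}Ye^{i\tau h},\qquad\|X\|\le C\|Y\|/g.$$

The derivative $\partial_\Omega X$ solves the same equation with source $\partial_\Omega Y+jX$. By induction, $S_l$ and $Z_l$ contain only harmonics $|j|\le l$, and

$$\|[K,S_l]\|\le Cg^{1-l},\qquad\|S_l\|\le Cg^{-l},\qquad\|\partial_\Omega S_l\|\le Cg^{-l-1}.$$

For $\lambda\le g$ we obtain $i\dot\chi=(h+Z+R)\chi$. The operator $Z=\sum_l\lambda^lZ_l$ commutes with $\Pi$, and

$$\|R\|\le C\left[\lambda(\lambda/g)^M+\lambda\dot\Omega/g^2\right].$$

We have $\lambda^Mt\le1$ and $\int\dot\Omega\,dt\le\omega$. Thus, while Eq. (14) holds,

$$\|\Pi\psi\|\text{ and }\|(1-\Pi)\psi\|\text{ change by at most }C\lambda/g. \tag{15}$$

The constant depends only on $M$, $\omega$ and a lower bound on $g$. Taking $\Pi$ to be one level shows that the atom stays in that level between resonances and throughout the hold.

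*A single resonance –* Suppose that $E(P')-E(P)=j\Omega_*$ with $\Omega_*>0$. Let $\Pi$ contain these two levels. Equation (14) holds on a small window around $\Omega_*$ that is independent of $\lambda$.

In the same induction we also remove terms inside this block. Oscillating diagonal terms have nonzero denominators. So do the terms $|P'\rangle\langle P|e^{-ij'\varphi}$ with $j'\ne j$. From the remaining off-diagonal coefficient $y_l(\Omega)$ we remove $y_l(\Omega)-y_l(\Omega_*)$. This is allowed because its quotient by $j(\Omega_*-\Omega)$ is analytic. We set $z_l=y_l(\Omega_*)$.

In a rotating frame, and up to a scalar, the block becomes

$$\mathcal H_{\rm eff}=\begin{pmatrix}-d/2&z^*\\ z&d/2\end{pmatrix},\qquad d=j(\Omega_*-\Omega)+O(\lambda). \tag{16}$$

The coupling $z=\sum_{l\le M}z_l\lambda^l$ is independent of time. The error in $d$ is $O(\lambda)$ together with its first two $\Omega$-derivatives. The omitted remainder changes the state by $O(\lambda)$.

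Let $\Gamma=\sqrt{d^2+4|z|^2}$ and $\tan\theta=2|z|/d$. The instantaneous eigenstates are coupled by $\dot\theta/2$. One integration by parts bounds the change in the modulus of either adiabatic amplitude by

$$\sup\left|\frac{\dot\theta}{\Gamma}\right|+\int\left|\frac{d}{dt}\frac{\dot\theta}{\Gamma}\right|dt+\int\frac{\dot\theta^2}{\Gamma}\,dt\le\frac{C|z|}{T\,\Gamma_{\min}^3}. \tag{17}$$

Here we used $\dot\theta/\Gamma=-2|z|\dot d/\Gamma^3$ and the monotonicity of $d$.

For an active resonance, $|z|^2T\to\infty$. Since $\Gamma_{\min}=2|z|$, the bound vanishes. The atom follows the adiabatic state from $P$ to $P'$.

For an inactive resonance, $|z|^2T\to0$. On $|d|\ge T^{-1/2}$, both the bound (17) and $\sin\theta$ are $O(|z|\sqrt T)$. The remaining region is crossed in a time $O(\sqrt T)$, which also gives a transition amplitude $O(|z|\sqrt T)$. The atom stays in $P$.

*Couplings –* The bound on harmonics gives $z_l=0$ for $l<|j|$. Every operator in the construction is invariant under the joint shift $x\to x+2\pi/q$, $\varphi\to\varphi+2\pi\bar p/q$. Hence $z=0$ unless $P'\equiv P+j\bar p\pmod q$. These are the necessary conditions for an active resonance.

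For sufficiency, take $j>0$ and $\Omega=\Omega_*$. Apply the identity

$$(K+\lambda W)e^{-S}=e^{-S}(K+Z)+O(\lambda^{M+1})$$

to $|P\rangle$. Let $\phi_l$ be the coefficient of $\lambda^le^{-il\varphi}$ in $e^{-S}|P\rangle$. For $1\le l\le j$ we find

$$[h-E(P)-l\Omega_*]\phi_l+A\phi_{l-1}=\delta_{lj}z_j|P'\rangle.$$

With $G_l=[h-E(P)-l\Omega_*]^{-1}$, this gives

$$z_j=(-1)^{j-1}\langle P'|AG_{j-1}A\cdots G_1A|P\rangle. \tag{18}$$

In the plane-wave basis, each quasimomentum sector of $h$ is a chain with negative hopping $-v_2$. Its ground state has strictly positive components, and $e^{-\tau h}$ has positive entries.

Condition (8) puts $E(P)+l\Omega_*$ below the spectrum of the sector on which $G_l$ acts. Hence $G_l$, a Laplace transform of $e^{-\tau h}$, has positive entries there. The operator $A$ is a shift. The matrix element in Eq. (18) is therefore strictly positive, and $z_j\ne0$ for every $v_2>0$.

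*High momenta –* We must exclude a small fraction of atoms carrying a finite current. For each positive integer $L$, one of the intervals $(L-\frac14,L+\frac14)$ and $(L+\frac14,L+\frac34)$ contains no value of $|P|$. Let $\Pi_L$ project onto the levels below that interval. For $L\ge16v_2+4M\omega$, Eq. (14) holds throughout the protocol with $g=L/4$.

No resonance with $|j|\le M$ crosses such a cut. The resonance rule therefore involves only finitely many levels and resonances. Joining the estimates for the finitely many time intervals shows that $\psi(t)$ converges in norm to the predicted level, up to a phase. The convergence is uniform during the hold.

The initial ground state satisfies $\|h\psi(0)\|\le C$, so $\|(1-\Pi_L)\psi(0)\|\le C/L^2$. Equation (15) then gives $\|(1-\Pi_L)\psi(t)\|^2\le C/L^2$, uniformly in $k$, $t$ and small $\lambda$. Since $-\partial_x^2\le2(h+2v_2)$ and the power $3/4$ is operator monotone,

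$$\big\langle|{-i\partial_x}|^{3/2}\big\rangle\le\big\langle[2(h+2v_2)]^{3/4}\big\rangle\le C.$$

Convergence in norm thus implies $\langle-i\partial_x\rangle_k\to E'(P)$. Dominated convergence in $k$ gives $u=\int dk\,E'(P)$, completing the proof of the resonance rule.

*Finitely many intervals –* On a bounded frequency range, the cuts above confine every atom to levels $k+m$ with $|m|$ bounded independently of $k$. By analytic perturbation theory [25], their energies and eigenvectors extend analytically across the ends of $[-\frac12,0]$ and $[0,\frac12]$.

On each half of the zone there are therefore finitely many analytic resonance curves $\Omega_*(k)$ with $|j|\le N$. Their coefficients $z_l(k)$, $l\le N$, are built from these eigenvectors and from resolvents of $h$. No denominator vanishes identically, so the coefficients are meromorphic.

We cut the zone at $k=0$, at intersections of distinct curves, and at the zeros and poles of those $z_l$ that do not vanish identically. There are finitely many such points. Between them, the order of the curves and the set of active resonances are fixed, and hence so is the sequence of jumps. This justifies Eq. (11).
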